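# On the Area of Upward-Planar Straight-Line Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an *upward-planar straight-line drawing* of a directed acyclic graph (DAG), every edge is a segment pointing upward and no two edges cross. It has been known since 1989 that such drawings may need a grid of exponential area. Polynomial area has been guaranteed only under sufficient conditions, such as the existence of a bitonic $st$-ordering or of an upward-planar L-drawing.

We determine the area requirement of every plane $st$-graph up to a polynomial. The only obstruction to small area is a sequence of nested pairs of edges that alternately share their tail and their head. If $k$ is the length of a longest such sequence in an $n$-vertex plane $st$-graph, then the minimum area is $2^{\Theta(k+\log n)}$. Hence, polynomial area suffices if and only if $k=O(\log n)$. This yields a characterization of all DAGs that can be drawn in polynomial area. We also give a polynomial-time algorithm whose drawings have area polynomial in the optimum, for plane $st$-graphs and for upward-plane DAGs with a single source or a single sink.

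## 1 Introduction

Hierarchies are commonly displayed by *upward-planar drawings*, in which edges are curves that rise from tail to head and do not cross. Deciding whether a DAG has such a drawing is NP-complete [12]. Di Battista and Tamassia [8] proved that the DAGs that have one are exactly the subgraphs of planar $st$-graphs, and that the edges can always be made straight.

Straight edges can be expensive. Undirected planar graphs fit on a grid of quadratic area [5], but Di Battista, Tamassia, and Tollis [9] found planar $st$-graphs that need exponential area. Exponential lower bounds were later shown for embedded series-parallel digraphs [3], bipartite DAGs, and embedded directed trees [11]; see the survey [7].

Quadratic area suffices for plane $st$-graphs without transitive edges [9]. Gronemann [13] extended this to the plane $st$-graphs with a *bitonic $st$-ordering*, and characterized these by a forbidden pattern, now called a *valley*. They are exactly the plane $st$-graphs with an upward-planar L-drawing [4]. Angelini, Chaplick, Cornelsen, and Da Lozzo [2] showed that their subgraphs are exactly the plane DAGs with such a drawing, and recognized those with a single source or a single sink in linear time.

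These conditions are far from necessary. Take a path whose edges alternate in direction, and join all its vertices to a new source and a new sink. This graph has linearly many valleys, and so does its reverse, yet it fits in polynomial area. Graphs that are far from bitonic in both orientations were studied in [1]. To our knowledge, no necessary and sufficient condition for polynomial area was known, and no efficient algorithm was guaranteed to find a drawing of polynomial area whenever one exists.

**Our Contribution.** We introduce the *nesting depth* $k(G)$ of a plane $st$-graph $G$, a combinatorial parameter that can be computed in polynomial time. We prove that the minimum area lies between $4^{k(G)-1}$ and $2^{O(k(G))}n^{O(1)}$, and that the upper bound can be attained in polynomial time (Theorem 1). Bitonic graphs have nesting depth at most one, whereas the threshold for polynomial area is logarithmic depth. We derive a characterization for arbitrary DAGs (Theorem 4) and extend the algorithm to DAGs with a single source or a single sink (Theorem 5).

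The lower bound is a general form of the nested-triangles argument of [9]. The main work is the upper bound. We decompose the graph by a variant of canonical orderings [5, 13] that runs alternately from the top and from the bottom (Theorem 6). The decomposition determines the y-coordinates. Suitable x-coordinates always exist [10, 15], and we show by linear programming duality that for our y-coordinates they can be chosen small (Theorem 10). The dual objects are the superharmonic functions of a random walk similar to the one that Kenyon and Sheffield [14] use for T-graphs. The proof of the statement marked with (⋆) is in the Appendix.

## 2 Preliminaries

Standard facts about planar $st$-graphs can be found in [6]. Logarithms are binary.

**Digraphs.** All digraphs are simple, and paths are directed unless stated otherwise. We write $u\preceq v$ if there is a $u$-$v$-path, and $u\prec v$ if also $u\ne v$. We set $[u,v]=\{z: u\preceq z\preceq v\}$. If $(u,v)$ is an edge, then $u$ is a *predecessor* of $v$ and $v$ is a *successor* of $u$. The edge is *transitive* if there is another $u$-$v$-path.

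**Drawings.** The *height* of a vertex is its y-coordinate. A *grid drawing* is an upward-planar straight-line drawing with integer coordinates. Its *area* is the number of integer points in its bounding box. We denote the minimum area of a grid drawing of $G$ by $A(G)$. If $G$ comes with an embedding, only drawings that respect it are considered.

**Plane $st$-graphs.** A *plane $st$-graph* is a plane DAG with a single source $s$, a single sink $t$, and the edge $(s,t)$ on the outer face. It has a grid drawing [8]. The outgoing edges of a vertex are ordered from left to right, and so are the incoming edges. At each vertex other than $s$ and $t$, the two groups are separated by its *left face* and its *right face*.

Each face is bounded by two paths with common ends, and no inner vertex of one path reaches an inner vertex of the other. If a cycle consists of two $u$-$v$-paths, then all vertices inside it belong to $[u,v]$.

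An *$st$-triangulation* is a plane $st$-graph whose faces are all triangles. We write a face as $(a,b,c)$ with $a\prec b\prec c$. Its *middle vertex* is $b$ and its *lower edge* is $(a,b)$.

**Cups and caps.** A *cup* is a pair of edges $(u,a),(u,a')$ of a plane $st$-graph, and $u$ is its *apex*. The cup *encloses* a vertex $z$ if

- $z\prec a$ and $z\prec a'$, and
- some $u$-$z$-path starts with an edge strictly between $(u,a)$ and $(u,a')$.

A *cap* is a pair of edges with a common head. Its apex and the vertices it encloses are defined by reversing all edges.

A *nest* of length $k$ is a sequence $W_1,\dots,W_k$ that alternates between cups and caps, such that $W_i$ encloses the apex of $W_{i+1}$ for $i<k$ and $W_k$ encloses some vertex. All edges of a nest are transitive. The *nesting depth* $k(G)$ is the maximum length of a nest, or $0$ if there is none.

A cup that encloses a vertex yields a valley at its apex. Thus $k(G)\le1$ if $G$ has a bitonic $st$-ordering. The example in the introduction also has nesting depth one.

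**Lenses.** Let $(p,q)$ be an edge of an $st$-triangulation $G$ such that some $p$-$q$-path passes to its left. The *left lens* $L$ of $(p,q)$ is the union of this edge and all such paths. It is bounded by its *chord* $(p,q)$ and by the leftmost $p$-$q$-path, its *rim*. *Right lenses* are defined symmetrically.

The vertices $p$ and $q$ are the *poles* of $L$, and its other vertices are *internal*. The *size* $|L|$ is the number of inner faces of $L$. A path of $G$ between two vertices of $L$ lies in $L$, unless these vertices are the two poles. Note that $G$ itself is a lens with chord $(s,t)$.

## 3 Upward-Planar Drawings of Small Area – A Characterization

**Theorem 1.** *Every plane $st$-graph $G$ with $n$ vertices and nesting depth $k$ satisfies*
$$\max\{n,\,4^{k-1}\}\;\le\;A(G)\;\le\;2^{O(k)}\,n^{O(1)}.$$
*The nesting depth and a grid drawing within the upper bound can be computed in polynomial time.*

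Thus a family of plane $st$-graphs has drawings of polynomial area if and only if its nesting depth is $O(\log n)$. Moreover, the computed drawing always has area $A(G)^{O(1)}$.

**Lemma 2.** *Consider an upward-planar drawing of a plane $st$-graph in which all vertices are integer points and the edges of a nest of length $k\geq1$ are straight. Then the bounding box of these edges has area at least $4^{k-1}$.*

*Proof.* For a cup $W$, let $T(W)$ be the triangle bounded by its edges and the horizontal line through its lower head. Define $T(W)$ symmetrically for a cap. If a cup $W$ encloses $z$, then the path from the apex to $z$ starts into $T(W)$, stays below the top side, and cannot cross the edges of $W$. So $z$ is in the interior of $T(W)$.

Suppose that $z$ is the apex of a cap $W'$. Followed downward from $z$, the edges of $W'$ cannot leave $T(W)$. Hence $T(W')\subseteq T(W)$. Let $T(W)$ have height $H$ and a top side of length $B$, and let the bottom side of $T(W')$ lie $\lambda H$ above the apex of $W$. This side has length at most $\lambda B$, and $T(W')$ has height at most $(1-\lambda)H$. Therefore, $T(W')$ covers at most a fraction $\lambda(1-\lambda)\le 1/4$ of $T(W)$. The same holds for a cup inside a cap.

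The innermost triangle contains three non-collinear integer points, namely the ends of one of its edges and an enclosed vertex. So its Euclidean area is at least $1/2$, and that of the outermost triangle is at least $4^{k-1}/2$. The bounding box of a triangle is at least twice as large as the triangle. ∎

**Lemma 3 (⋆).** *Every $n$-vertex plane $st$-graph $G$ can be extended in polynomial time to an $st$-triangulation with $O(n)$ vertices and nesting depth at most $k(G)+3$.*

*Proof of Theorem 1.* The lower bound follows from Lemma 2. For the upper bound, apply Lemma 3 and then Theorems 6 and 10 below. This gives area $O(2^{33k}n^{56})$.

To compute $k$, consider the digraph on the cups and caps that enclose some vertex. It has an arc from $W$ to $W'$ if they are of different kinds and $W$ encloses the apex of $W'$. By Lemma 2 this digraph is acyclic, and its paths are the nests. ∎

The following is the analogue, for area, of the characterization of upward-planar L-drawings in [2]. For an upward-planar DAG $G$ with $n\geq 2$ vertices, let $k^*(G)$ be the minimum nesting depth of a plane $st$-graph with at most $n+3$ vertices that contains $G$. If $G$ is embedded, the supergraph has to respect the embedding.

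**Theorem 4 (General DAGs).** *Every upward-planar DAG $G$ satisfies $\log A(G)=\Theta(k^*(G)+\log n)$, both with and without a fixed embedding.*

*Proof.* The upper bound follows from Theorem 1. Conversely, take a grid drawing of area $A=A(G)\ge n$. The map $(x,y)\mapsto(x,Ay+x)$ keeps it upward and makes all heights distinct. Enclose the result in a triangle of size $A^{O(1)}$ whose corners are integer points at three new heights. Triangulate the drawing with straight edges, directed upward. Each inner vertex now has a higher and a lower neighbor. We obtain an $st$-triangulation with $n+3$ vertices drawn in area $A^{O(1)}$. By Lemma 2, its nesting depth is $O(\log A)$. ∎

A DAG is *upward-plane* if it is given with the left-to-right orders of the edges at its vertices in some upward-planar drawing.

**Theorem 5 (Single-Source or Single-Sink DAGs).** *Given an upward-plane DAG $G$ with a single source or a single sink, a grid drawing of area $A(G)^{O(1)}$ can be computed in polynomial time.*

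*Proof.* By symmetry, let $G$ have a single source $s$. We use the augmentation from [2]. Each inner face $F$ has exactly one angle smaller than $\pi$ between two incoming edges, at a vertex $\mathrm{top}(F)$ determined by the embedding. The outer face has no such angle. Join each sink to $\mathrm{top}(F)$, where $F$ is the face immediately above it, or to a new vertex $t$ if $F$ is the outer face. Adding $(s,t)$ gives a plane $st$-graph $G'$.

Every grid drawing of $G$ extends to an upward-planar drawing of $G'$ with curved new edges. Namely, start upward from a sink and closely follow any edge that is in the way. In an inner face $F$, such a curve can only get stuck at $\mathrm{top}(F)$. In the outer face it reaches $t$, which we place on a high integer point.

The only transitive new edge is $(s,t)$. It can only belong to the first member of a nest, since $s$ and $t$ are never enclosed. Lemma 2 gives $A(G)\ge4^{k(G')-2}$. Now apply Theorem 1 to $G'$. ∎

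## 4 Decomposing $st$-Triangulations into Lenses

In this section and the next, $G$ is an $st$-triangulation with $n$ vertices and $N=2n-5$ inner faces. We define a *decomposition-tree* whose nodes are lenses of $G$, and prove the following.

**Theorem 6.** *The decomposition-tree can be computed in polynomial time, and its height is at most $3k(G)+4\log N+1$.*

Each lens is decomposed with the help of one of its internal vertices, called its *pivot*. New pivots are supplied by the next lemma.

**Lemma 7.** *Every lens $L$ has a vertex that is internal to all lenses $K\subseteq L$ with $|K|>|L|/2$.*

*Proof.* Let $K$ and $K'$ be distinct left lenses with a common internal vertex $z$. In an upward-planar drawing, both chords cross the horizontal line through $z$ to the right of $z$. Say that the chord of $K$ is closer to $z$. Then it runs inside $K'$. Every path between the poles of $K$ within $K$ thus extends to a path between the poles of $K'$ to the left of the chord of $K'$. Hence $K\subseteq K'$.

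Any two lenses in $L$ of size greater than $|L|/2$ share a face, and the middle vertex of this face is internal to both. So the left lenses of this size form a chain under inclusion, and so do the right lenses. Take a common internal vertex of the smallest members of the nonempty chains. ∎

**Peeling a lens.** Let $L$ be a lens with chord $(p,q)$ and pivot $f$. Add an auxiliary vertex $o$ outside $L$, with edges from $o$ to all vertices of the rim, including $p$ and $q$. This gives an $st$-triangulation $L^+$ with outer face $(o,p,q)$.

We delete vertices from $L^+$ until only the edge $(o,p)$ is left. Until then, the remaining graph $R$ is closed under taking predecessors, and it consists of a cycle through $(o,p)$ and everything inside it. The undirected path obtained from this cycle by omitting $(o,p)$ is the *contour*.

Let $v$ be a sink of $R$. Then $v$ is on the contour and differs from $o$ and $p$. Let $d$ and $d'$ be the first and the last neighbor of $v$ along the contour. If $(d,v)$ is not a contour edge, then it bounds a subgraph of $R$ together with the part of the contour between $d$ and $v$. We call this subgraph a *pocket* of $v$ with chord $(d,v)$. Its vertices other than $d$ and $v$ are *internal*. The same definition applies to $d'$, so $v$ has at most two pockets.

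**Lemma 8.** *Let $Q$ be a pocket with chord $(d,v)$.*

*(a) We have $o\notin Q$, and no internal vertex of $Q$ is on the rim of $L$. All predecessors in $G$ of internal vertices of $Q$ lie in $Q-v$. In particular, $d$ is the only source of $Q$.*

*(b) If no internal vertex of $Q$ is a sink of $R$, then $Q$ is a lens of $G$.*

*Proof.* (a) If $o\in Q$, then $d=o$, so $v$ is on the rim. One face of $L^+$ at $(o,v)$ is then the outer face or contains the successor of $v$ on the rim, which is not in $R$. So $(o,v)$ is a contour edge, a contradiction.

The vertices $d$ and $v$ separate the internal vertices of $Q$ from the rest of $R$. Since $R$ is closed under predecessors and $v$ is a sink, all their predecessors in $L^+$ lie in $Q-v$. So they are not adjacent to $o$, and hence not on the rim. Therefore, all their edges in $G$ belong to $L$.

(b) Now $Q$ is a plane $st$-graph with source $d$ and sink $v$. Every $d$-$v$-path of $G$ lies in $L$, because $(p,q)$ is never the chord of a pocket, and hence lies in $R$. If it passes on the same side of $(d,v)$ as $Q$, then its last edge is in $Q$. By (a), the whole path is in $Q$. ∎

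A sink $v$ of $R$ is *ready* if no internal vertex of its pockets is a sink of $R$. A *step* deletes a ready sink $v$, its *leader*, together with the internal vertices of its pockets. These pockets become *children* of $L$ with leader $v$.

Let $d=x_1,\dots,x_\ell=d'$ be the predecessors of $v$ in their order around $v$, from $(d,v)$ to $(d',v)$. By the choice of $d$ and $d'$, none of $x_2,\dots,x_{\ell-1}$ is on the contour. The step replaces the contour between $d$ and $d'$ by $x_1,\dots,x_\ell$, so it maintains the properties of $R$. We call $(d,v)$ and $(d',v)$ the *side edges* of the step, and the triangles $x_jx_{j+1}v$ its *fan faces*.

We organize the steps in *rounds*. A round chooses a sink $v^*$ of $R$ as its *target*, such that $f\preceq v^*$ if $f$ is still in $R$. While $v^*$ is not ready, it performs a step with a ready sink that is internal to a pocket $Q$ of $v^*$. Such a sink exists, because the pockets of a sink internal to $Q$ are properly contained in $Q$. This step deletes only internal vertices of $Q$. The round ends with the step led by $v^*$.

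Thus a round deletes exactly its target and the internal vertices of the pockets that the target had at the start of the round. The first round deletes only $q$. Together with Lemma 8, this gives the following properties.

- **(P1)** All vertices on the rim of $L$, except $p$, are leaders. The first leader is $q$, and $q$ belongs to no child.
- **(P2)** After any step, each contour vertex has an edge to a deleted leader.
- **(P3)** After any round, each contour vertex has an edge to a deleted target.

**The decomposition-tree.** The root is $G$, with a pivot chosen by Lemma 7. Each child $K$ of a node $L$ is peeled recursively *with all edges reversed*. It inherits the pivot of $L$ if that vertex is internal to $K$. Otherwise it gets a new pivot by Lemma 7.

Nodes at even depth therefore have the orientation of $G$, and nodes at odd depth have the reverse one. When we discuss a node, we use its own orientation. In its own orientation, a child has its leader as its source.

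**Lemma 9.** *Let $K$ be a child of $L$ and let $K'$ be a child of $K$, both of which inherit the pivot $f$ of $L$. Then, in the orientation of $L$, there is a cup in $L$ that encloses all internal vertices of $K'$.*

*Proof.* Consider the start of the round in which $K$ is created. Its target $v^*$ has a pocket $Q$, with some chord $(d,v^*)$, such that all internal vertices of $K$ are internal to $Q$. By (P3), $d$ has an edge to an earlier target $v^{**}$. Since $f$ is internal to $K$, the choice of the targets gives $f\prec v^*$ and $f\prec v^{**}$. We show that the cup $(d,v^*),(d,v^{**})$ encloses each internal vertex $z$ of $K'$.

Turn around $d$, starting at $(d,v^*)$, passing through $Q$ and then through the outer face of $R$ until reaching $(d,v^{**})$. All edges met are outgoing, and $d$ has an incoming edge in $L^+$. So the edges of $Q$ at $d$, other than the chord, lie strictly between the two edges of the cup. By Lemma 8(a), some $d$-$z$-path starts with one of them.

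Let $c$ be the sink of $K'$ in the orientation of $L$. Apply Lemma 8(a) to the pocket $K'$ in the peeling of $K$. In the orientation of $L$, it says that all successors of internal vertices of $K'$ lie in $K'$. Hence, a path from $f$ can leave the set of these vertices only through $c$. Neither $v^*$ nor $v^{**}$ is internal to $K'$. Therefore $z\prec c\preceq v^*$ and $z\prec c\preceq v^{**}$. ∎

*Proof of Theorem 6.* The children of a node have disjoint sets of inner faces and are smaller than the node. So the tree has polynomial size and can be computed in polynomial time.

Let $G=L_0,L_1,\dots,L_D$ be a path in the tree. A node that gets a new pivot is at most half as large as the node for which the previous pivot was chosen. So this happens at most $\log N$ times below the root. Call an index $j\le D-2$ *good* if $L_{j+1}$ and $L_{j+2}$ inherit their pivots. At most $2\log N$ indices $j\le D-2$ are not good.

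For a good index $j$, Lemma 9 gives a pair of edges $W_j$ in $L_j$ that encloses all internal vertices of $L_{j+2}$. It is a cup of $G$ if $j$ is even and a cap if $j$ is odd.

Start with $j=0$ and repeat the following while $j\le D-2$. If $j$ is good, select it and increase it by three. Otherwise, increase it by two.

Let $j<j'$ be consecutive selected indices. Then $j'-j$ is odd and at least three. In the common orientation of $L_j$ and $L_{j+2}$, the pair $W_{j'}$ is therefore a cap contained in $L_{j+3}$. Its apex has incoming edges in $L_{j+2}$, so it is not the source of $L_{j+2}$. By (P1), it is not the sink either. Hence $W_j$ encloses it.

The selected indices thus yield a nest, so there are at most $k(G)$ of them. The final value of $j$ gives $D-1\le3k(G)+4\log N$. ∎

## 5 Drawing $st$-Triangulations

In this section we turn the decomposition-tree into a drawing.

**Theorem 10.** *If the decomposition-tree has height $D$, then a grid drawing of $G$ of area $O(1875^D N^{12})$ can be computed in polynomial time.*

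We first assign weights to the edges and use them to fix the heights. We then prove an inequality for certain functions on the vertices. Its dual provides the x-coordinates.

**Routes and weights.** The *items* of a node $L$ are its children and its fan faces that do not contain $o$. A face has size one, so the sizes of the items sum to $|L|$.

The *route* of an item is a sequence of edges of $L$. It starts with the chord of the child or with the lower edge of the face. It ends as soon as it reaches an edge on the rim of $L$. Until then it continues as follows.

- **(R1)** A side edge of a step is followed by the lower edge of the fan face of that step containing it.
- **(R2)** An edge on the rim of a child is followed by the chord of that child.

This is well defined. The face in (R1) does not contain $o$, since otherwise the side edge would be on the rim of $L$. The lower edge of such a fan face becomes a contour edge, and it is deleted in a later step as a side edge or as an edge on the rim of a child. The chord of a child is a side edge. It follows that every route ends, and that it uses the chord of each child at most once.

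Let $w_L(e)$ be the total size of the items whose route contains $e$. The weight $w_L$ does not decrease along a route, and the weights on the rim of $L$ sum to $|L|$. By Lemma 8(a), no edge on the rim of a child $K$ is on the rim of $L$. Also, the chord of $K$ is never a contour edge. So the weight of this chord is
$$\omega(K):=|K|+\sum_{e\text{ on the rim of }K}w_L(e)\;\le\;|L|.$$
For the root we set $\omega(G)=N$.

**The y-coordinates.** A node $L$ at depth $i$ gets the unit $\mu(L)=5^{D-i}|L|^2$. Let $(p,q)$ be its chord, let $v_0=p$, and let $v_1,\dots,v_r=q$ be its leaders in reverse order of deletion. Let $\rho_j$ be the total size of the children with leader $v_j$, with $\rho_0=0$. The *gap* of $v_j$ is
$$\gamma_j=\mu(L)\cdot\bigl(1+\rho_{j-1}+\rho_j+\eta_j\bigr),\qquad j=1,\dots,r.$$
Here $\eta_j=w_L(e)+5w_P(e)$ if $v_j$ is the head of an edge $e$ on the rim of $L$, where $P$ is the parent of $L$. For the root the second term is omitted. For all other leaders, $\eta_j=0$.

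Let $S(L)=\gamma_1+\dots+\gamma_r$. Since $L$ has at most $|L|+2$ vertices, we have $r\le2|L|$. Thus
$$S(L)\le5\mu(L)\,\omega(L).\tag{1}$$
For a child $K$ of $L$ with leader $v_j$, this gives
$$S(K)\le5\mu(K)|L|=\mu(L)\frac{|K|^2}{|L|}<\gamma_j.\tag{2}$$

We assign integer heights top-down, starting with $y(s)=0$ and $y(t)=S(G)$. In a node $L$, we set $y(v_j)=y(v_{j-1})+\gamma_j$ for $j=1,\dots,r-1$. Here and below, heights are measured in the orientation of the node, so $y$ is negated at odd depth.

**Lemma 11.** *All edges point upward. Moreover, the following holds for every node $L$ and every child $K$ of $L$ with leader $v$, in the orientation of $L$.*

*(a) Each edge $e=(a,b)$ on the rim of $L$ satisfies $y(b)-y(a)\ge\mu(L)w_L(e)$.*

*(b) Each edge $e=(m,m')$ on the rim of $K$ satisfies $w_L(e)\,\dfrac{y(v)-y(m)}{y(m')-y(m)}\le\omega(K)$.*

*(c) Let $\Gamma=\mu(L)|K|$. Each vertex on the rim of $K$ has a successor in $L$ of height at least $y(v)+\Gamma$. Each internal vertex $m$ of $K$ satisfies $y(v)-y(m)\le\Gamma|K|/|L|$.*

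*(d) The heights of the poles of $K$ differ by at most $S(L)$.*

*Proof.* By induction from the leaves, all internal vertices of $L$ have heights strictly between $y(p)$ and $y(p)+S(L)$. Indeed, by the inductive hypothesis and (2), the internal vertices of a child with leader $v_j$ lie strictly between $v_{j-1}$ and $v_j$, at distance less than $S(K)$ from $v_j$. With (2) this gives the second part of (c), and with (P1) it gives (d).

The other pole of such a child is $p$ or is deleted after $v_j$. So its height is at most $y(v_{j-1})$. By (2), the poles of each node $L$ thus differ in height by at least $S(L)$. Consequently, $y(v_j)-y(v_{j-1})\ge\gamma_j$ also holds for $j=r$.

If both ends of an edge of $L$ are deleted in the same step, then the edge belongs to a child and points upward by induction. Otherwise its head is deleted first and is therefore higher than its tail.

Statement (a) follows from (P1) and the definition of the gap of $b$. The first part of (c) follows from (P2), since $\gamma_{j+1}\ge\mu(L)\rho_j\ge\Gamma$ for $v=v_j$.

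For (b), note that $m$ is the head of $e$ in the orientation of $K$. Its gap $\gamma$ in $K$ is at least $5\mu(K)w_L(e)$. We have $y(m')-y(m)\ge\gamma$ and $y(v)-y(m')\le S(K)-\gamma$. So the fraction in (b) is at most $S(K)/\gamma$, and the claim follows from (1). ∎

**Concave functions.** Let $h$ be a real function on the vertices. For $a\prec b$, let $h_{ab}$ be the affine function of the height that agrees with $h$ at $a$ and $b$. We write $h_{ab}(z)$ for its value at height $y(z)$. For a face $F=(a,b,c)$, let
$$\delta_F(h)=h(b)-h_{ac}(b).$$
We write $\delta_0$ for the outer face. We call $h$ *concave* if $\delta_F(h)\ge0$ for all inner faces $F$. These notions do not change if we reverse the edges and negate the heights, or if we add an affine function of the height to $h$.

For the next three lemmas, fix a concave function $h$ and a node $L$ with chord $(p,q)$. Paths, successors, and intervals are taken within $L$.

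**Lemma 12.** *Let $a\prec c$ be such that no vertex other than $a$ and $c$ lies on all $a$-$c$-paths. Then $h\ge h_{ac}$ on $[a,c]$.*

*Proof.* Suppose that $g=h-h_{ac}$ has a negative minimum on $[a,c]$, and let $z$ be a highest vertex attaining it. Some $a$-$c$-path avoids $z$, say by passing to its left. The left face of $z$ lies between this path and an $a$-$c$-path through $z$. So it is an inner face with all its vertices in $[a,c]$, and $z$ is its middle vertex. By concavity, $g(z)$ is at least a proper convex combination of the values at the other two vertices. Hence the top vertex of the face also attains the minimum, a contradiction. ∎

For $a\ne q$, let $\tau(a)$ be the lowest vertex other than $a$ that lies on all $a$-$q$-paths, that is, the immediate post-dominator of $a$. It is at least as high as every successor of $a$. If $a\prec b$ and $b$ is lower than $\tau(a)$, then $\tau(a)$ lies on all $b$-$q$-paths, so $b\prec\tau(b)\preceq\tau(a)$.

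By Lemma 12, the function $g_a=h-h_{a\tau(a)}$ is nonnegative on $[a,\tau(a)]$. For $a\prec b\preceq\tau(a)$, define the *excess*
$$E(a,b)=h_{ab}(\tau(a))-h(\tau(a))=g_a(b)\,\frac{y(\tau(a))-y(a)}{y(b)-y(a)}\;\ge\;g_a(b).\tag{3}$$

**Lemma 13.** *Let $a\prec b\prec c$.*

*(a) If $(a,c)$ is an edge and $c\preceq\tau(b)$, then $E(b,c)\le E(a,c)\le E(a,b)$.*

*(b) If both $a$ and $b$ have a successor of height at least $y(c)+\Gamma$, where $\Gamma>0$, then*
$$g_a(b)\le\Bigl(1+\frac{y(c)-y(b)}{\Gamma}\Bigr)g_a(c).$$

*Proof.* Let $z=\tau(b)$. In both cases, $c\preceq z\preceq\tau(a)$.

(a) Lemma 12 gives $h(b)\ge h_{ac}(b)$. So $h_{bc}\le h_{ac}\le h_{ab}$ at all heights from $y(c)$ upward. This proves the second inequality. The affine function $h_{ac}-h_{a\tau(a)}$ vanishes at $a$ and is nonnegative at $c$, so it is nondecreasing. Thus
$$E(b,c)\le h_{ac}(z)-h(z)\le h_{ac}(z)-h_{a\tau(a)}(z)\le E(a,c).$$

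(b) Apply Lemma 12 to the concave function $g_a$ on $[b,z]$. Since $g_a(z)\ge0$, we get
$$g_a(c)\ge g_a(b)\,\frac{y(z)-y(c)}{y(z)-y(b)}.$$
The claim follows from $y(z)-y(c)\ge\Gamma$. ∎

For a lens $K$ with chord $(d,v)$, let $\beta(K)$ be the maximum of $h-h_{dv}$ on the rim of $K$. For a face $F$, let $\beta(F)=\delta_F(h)$. The next lemma is the central estimate. Its bound does not depend on the length of the route.

**Lemma 14.** *Every item $X$ of $L$ satisfies*
$$\beta(X)\le3\,\frac{y(q)-y(p)}{\mu(L)\,|X|}\,\beta(L).$$

*Proof.* We follow the quantity $\Phi(e)=w_L(e)E(e)$ along the route of $X$. For a child $K$, let $\varepsilon_K=|K|/|L|$.

*The first edge.* Its weight is at least $|X|$. If $X$ is a face $(a,b,c)$, then $g_a(c)\ge0$ gives $\beta(X)\le g_a(b)\le E(a,b)$. Now let $X$ be a child with chord $(d,v)$, and let $m$ be an internal vertex on its rim. By Lemmas 11(c) and 13(b),
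$$h(m)-h_{dv}(m)\le g_d(m)\le(1+\varepsilon_X)\,g_d(v).$$
So $\beta(X)\le(1+\varepsilon_X)E(d,v)$.

*Rule (R1).* By Lemma 13(a), the lower edge of a face has the largest excess among its three edges. The weight does not decrease either, so $\Phi$ does not decrease.

*Rule (R2).* Let $(m,m')$ be on the rim of a child $K$ with chord $(d,v)$. By Lemma 11(c), $\tau(m)$ is higher than $v$. By (3) and Lemmas 11(c) and 13(b),
$$E(m,m')\le(1+\varepsilon_K)\,\frac{y(v)-y(m)}{y(m')-y(m)}\,E(m,v).$$
This is trivial if $m'=v$. Also $E(m,v)\le E(d,v)$, trivially if $m=d$ and by Lemma 13(a) otherwise. Lemma 11(b) now yields $\Phi(m,m')\le(1+\varepsilon_K)\Phi(d,v)$.

*The last edge.* Let it be $(a,b)$, on the rim of $L$. We may subtract $h_{pq}$ from $h$. Then $h\ge0$ on $L$ by Lemma 12, and so $g_a(b)\le h(b)\le\beta(L)$. By (3) and Lemma 11(a),
$$\Phi(a,b)\le\beta(L)\,\frac{y(q)-y(p)}{\mu(L)}.$$

Each child $K$, including $X$ if it is one, contributes its factor $1+\varepsilon_K$ at most once. Since $\sum_K\varepsilon_K\le1$, the product of these factors is less than $3$. ∎

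**Corollary 15.** *Let $M=75^{D+1}N^5$. Then $\delta_F(h)\le M\delta_0(h)$ for every concave function $h$ and every inner face $F$.*

*Proof.* Let $G=L_0,\dots,L_j$ be the path in the tree to the node of which $F$ is an item. Let $n_i=|L_i|$, and set $n_{-2}=n_{-1}=N$ and $n_{j+1}=1$. Let $H_i$ be the difference in height of the poles of $L_i$. For $i\ge1$, Lemma 11(d) and (1) give $H_i\le5\mu(L_{i-1})n_{i-2}$. Hence
$$\frac{H_i}{\mu(L_i)}\le25\Bigl(\frac{n_{i-1}}{n_i}\Bigr)^2n_{i-2}.$$
By (1), this also holds for $i=0$. Lemma 12 shows that $\beta(G)=\delta_0(h)\ge0$. We apply Lemma 14 to $L_0,\dots,L_j$ and obtain a telescoping product:
$$\delta_F(h)\le\delta_0(h)\prod_{i=0}^{j}75\Bigl(\frac{n_{i-1}}{n_i}\Bigr)^2\frac{n_{i-2}}{n_{i+1}}\le75^{D+1}N^2N^3\,\delta_0(h).\qquad∎$$

**The x-coordinates.** It remains to dualize Corollary 15.

*Proof of Theorem 10.* Let $Y=y(t)-y(s)$. By (1), $Y\le5^{D+1}N^3$. For each face $F=(a,b,c)$, including the outer one, let $\sigma_F=1$ if $b$ is to the right of $(a,c)$ in the embedding, and $\sigma_F=-1$ otherwise. Let
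$$\kappa_F=\frac1{y(b)-y(a)}+\frac1{y(c)-y(b)}.$$
Since the heights are integers, $4/Y\le\kappa_F\le2$. We look for integer x-coordinates with $\sigma_F\delta_F(x)>0$ for all inner faces.

For arbitrary real functions $x$ and $h$ on the vertices and an edge $(a,b)$, let
$$\psi(a,b)=\frac{(x(b)-x(a))\,(h(b)-h(a))}{y(b)-y(a)}.$$
Every face $F=(a,b,c)$ satisfies
$$\psi(a,b)+\psi(b,c)-\psi(a,c)=\kappa_F\,\delta_F(x)\,\delta_F(h).$$
Indeed, neither side changes if an affine function of the height is added to $x$ or to $h$. So we may assume that both vanish at $a$ and $c$, and then the identity is immediate. Multiply it by $\sigma_F$ and sum over the inner faces. Each inner edge is on the left boundary of one face and on the right boundary of another, so it cancels. We obtain
$$\sum_{F\text{ inner}}\sigma_F\kappa_F\,\delta_F(x)\,\delta_F(h)=\sigma_0\kappa_0\,\delta_0(x)\,\delta_0(h).\tag{4}$$

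Let $\Lambda$ be the space of vectors $\lambda$, indexed by all $2n-4$ faces, such that $\sum_{F\text{ inner}}\lambda_F\delta_F=\lambda_0\delta_0$ as linear forms. The common kernel of the forms $\delta_F$ consists of the affine functions of the height, because adjacent faces share two vertices of different heights. So the forms have rank $n-2$, and $\Lambda$ has dimension $n-2$. The linear map $x\mapsto(\sigma_F\kappa_F\delta_F(x))_F$ also has rank $n-2$, and by (4) its image lies in $\Lambda$. Hence its image is $\Lambda$.

By Corollary 15, the form $NM\delta_0-\sum_{F\text{ inner}}\delta_F$ is nonnegative on all concave functions. By Farkas' lemma, it is a nonnegative combination of the forms $\delta_F$ of the inner faces. After scaling, we get a vector $\lambda\in\Lambda$ with $\lambda_0=4NM$ and $\lambda_F\ge4$ for all inner faces. It has a preimage $x$ with
$$x(s)=x(t)=0,\qquad|\delta_0(x)|\le NMY,\qquad\sigma_F\delta_F(x)\ge2\ \text{ for all inner faces }F.$$
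All coefficients have polynomially many bits, so such an $x$ can be found by linear programming in polynomial time. Round each coordinate to a nearest integer. This changes each $\delta_F(x)$ by at most one, so $\sigma_F\delta_F(x)\ge1$ still holds for all inner faces.

To see that the drawing is planar, sweep an $s$-$t$-path from the left boundary of $G$ to the right boundary, one face at a time. Each of these paths is drawn as the graph of a function of the height. Passing a face strictly increases this function between the bottom and the top of the face, and leaves it unchanged elsewhere. Thus, at every height, the vertices and edges appear at distinct positions and in the order given by the embedding.

The drawing has height $Y$ and width at most $NMY+1$. Its area is $O(NMY^2)=O(1875^DN^{12})$. ∎

## 6 Conclusion and Future Work

We have shown that alternately nested cups and caps are the only reason for a plane $st$-graph to need superpolynomial area. Our exponents are large, and we made no attempt to optimize them. It would be interesting to know whether area $2^{O(k)}n^2$ always suffices.

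For general DAGs, Theorem 4 is a characterization but not an efficient algorithm. Without a given embedding no such algorithm exists unless P = NP [12]. We leave open whether $k^*(G)+\log n$ can be approximated within a constant factor for upward-plane DAGs with many sources and sinks, or for planar $st$-graphs with variable embedding.

## A Appendix

### A.1 Missing Proof from Sect. 3

**Lemma 3 (⋆).** *Every $n$-vertex plane $st$-graph $G$ can be extended in polynomial time to an $st$-triangulation with $O(n)$ vertices and nesting depth at most $k(G)+3$.*

*Proof.* First add an $s$-$t$-path of length two that bounds the outer face together with $(s,t)$. Its edges are not transitive and its middle vertex is not enclosed, so the nests do not change. We regard this path as part of $G$.

Now consider an inner face bounded by paths $c_0,\dots,c_a$ and $c'_0,\dots,c'_b$, where $c_0=c'_0$ and $c_a=c'_b$. Let $\ell=\max\{a,b\}$, and insert a path $c_0,z_1,\dots,z_\ell,c_a$ into the face. Between this path and $c_0,\dots,c_a$, insert vertices $m_1,\dots,m_a$ and the edges

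- $(c_{i-1},m_i)$, $(m_i,c_i)$, and $(m_i,z_i)$ for $1\le i\le a$,
- $(m_i,m_{i+1})$ and $(m_i,z_{i+1})$ for $1\le i<a$,
- $(m_a,z_j)$ for $a<j\le\ell$.

Do the same on the other side with vertices $m'_1,\dots,m'_b$. Treating all inner faces in this way gives an $st$-triangulation $G^+$ with $O(n)$ vertices. Reachability among the vertices of $G$ is unchanged.

No inner vertex of one boundary path of a face reaches an inner vertex of the other. Hence, up to exchanging the two sides, the transitive new edges $(p,q)$ and their intervals are the following.

| Edge $(p,q)$ | Interval $[p,q]$ |
|---|---|
| $(c_0,z_1)$ | $\{c_0,m_1,m'_1,z_1\}$ |
| $(m_i,m_{i+1})$, $i<a$ | $\{m_i,c_i,m_{i+1}\}$ |
| $(m_i,z_{i+1})$, $i<a$ | $\{m_i,c_i,m_{i+1},z_i,z_{i+1}\}$ |
| $(m_a,z_j)$, $j>a$, and $(m_a,c_a)$ | a subset of $\{m_a,z_a,\dots,z_\ell,c_a\}$ |

If a cap encloses a vertex, then its apex has a third predecessor that can be reached from both tails. This does not occur within any of the listed intervals. So none of them contains a cap that encloses a vertex.

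Let $W_1,\dots,W_k$ be a nest of $G^+$. Fix a grid drawing of $G^+$, and consider the triangles $T(W_j)$ from the proof of Lemma 2. Suppose that $W_j$ is a cup with apex $u$. The tails of $W_{j+1}$ lie in $T(W_j)$, below its top side. A path from $s$ can reach them only through $u$. So all vertices of $W_{j+1}$ lie in the interval of either edge of $W_j$. The same holds if $W_j$ is a cap. By induction, these intervals contain all later members of the nest.

Let $W_i$ be the first member that contains a new edge, and set $i=k+1$ if there is none. By the above, no member after $W_i$ is a cap. Thus $k\le i+1$.

For $j\le i-2$, both $W_j$ and $W_{j+1}$ lie in $G$. The apex of $W_{j+1}$ is in the interior of $T(W_j)$, so every path between the two apexes runs between the edges of $W_j$. Since reachability is unchanged, $W_j$ also encloses the apex of $W_{j+1}$ in $G$. Hence $W_1,\dots,W_{i-2}$ is a nest of $G$, and $k\le i+1\le k(G)+3$. ∎
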